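\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Total Positivity Theorem for Upho Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fu, Peng, and Zhang, conjectured by Gao, Guo, Seetharaman, and Seidel: a non-polynomial integer power series with constant term $1$ is the rank-generating function of a Schur-positive upho poset exactly when it is totally positive. For this purpose, we build left-cancellative monoids from factorial languages by an explicit rule for multiplying words, and we obtain the languages from greedy numeration systems. One construction covers every case, and it needs no monoid presentations or matrix computations.
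\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{upper homogeneous}, or \emph{upho}, poset is one in which the elements weakly above any given element form a copy of the whole poset. The notion is due to Stanley \cite{Sta21}. Later work treats the rank-generating functions of these posets \cite{GGSS22,FPZ24}, their M\"obius functions \cite{Hop22}, and the case of lattices \cite{Hop25,HL26}.

The rank-generating functions of upho posets are called \emph{upho functions}. No description of all of them is known, but there is a complete answer for \emph{Schur-positive} upho posets, those whose Ehrenborg quasi-symmetric function is Schur-positive. Call a series $\sum_{n\ge0}c_nx^n$ \emph{totally positive} if the Toeplitz matrix $(c_{i-j})_{i,j\ge0}$, where $c_n=0$ for $n<0$, has no negative minor. Gao, Guo, Seetharaman, and Seidel \cite[Conjecture~3.3]{GGSS22} conjectured the following result and proved it for series with rational zeros and poles. Fu, Peng, and Zhang proved it in general.

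\begin{theorem}[{\cite[Theorem~1.2]{FPZ24}}]\label{thm:schur}
The rank-generating functions of Schur-positive upho posets are exactly the totally positive series in $1+x\Z_{\ge0}[[x]]$ other than the polynomials of positive degree.
\end{theorem}

The exception is left tacit in the statements of \cite{GGSS22,FPZ24}, but it is necessary. The series $1+x$ is totally positive, whereas a finite upho poset is isomorphic to the filter of a maximal element and so is a single point.

Fu, Peng, and Zhang prove more: the poset can be taken to be \emph{regular}, meaning that it has an edge coloring compatible with its self-similarity. Matsuoka \cite{Mat26} has since shown that some upho posets are not regular.

\begin{theorem}[{\cite[Theorem~1.8]{FPZ24}}]\label{thm:main}
If $f\in1+x\Z_{\ge0}[[x]]$ is totally positive and is not a polynomial of positive degree, then $f$ is the rank-generating function of a regular upho poset.
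\end{theorem}

To our knowledge, theirs is the only earlier proof. It has three long parts: a count of words in recursively defined monoids with zero, a convolution of monoids given by generators and relations, and a separate construction for an exceptional class of irreducible denominators. The last of these rests on conjugating a companion matrix by a matrix of binomial coefficients.

In this paper, we give a short proof of both theorems. We work with \emph{factorial languages}, which are sets of words closed under taking prefixes and suffixes, and we write $F_L$ for the series that counts the words of a language $L$ by length.

In Section~\ref{sec:greedy}, we prove the following form of \cite[Theorem~1.4]{FPZ24}. We read words as numerals, so that the word counting of \cite[Section~4]{FPZ24} is replaced by division with remainder and one inequality.

\begin{theorem}\label{thm:greedy}
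For every log-concave series $g\in1+x\Z_{\ge0}[[x]]$, there is a factorial language $G$ with $F_G=g$.
\end{theorem}

In Section~\ref{sec:monoid}, we give our main construction, which takes the place of both the convolution and the exceptional construction. It is a monoid of words in which the product of $u$ and $v$ always ends in $v$, so left cancellation is immediate. Here and below, $e$ is the empty word.

\begin{theorem}\label{thm:monoid}
Let $S$ be a factorial language, and let $T_0,\dots,T_m\subseteq S$ be suffix-closed languages, not necessarily distinct, with $T_0=\{e\}$. Then
\[
\frac{F_S}{1-x(F_{T_0}+\dots+F_{T_m})}
\]
is the rank-generating function of a regular upho poset.
\end{theorem}

In Section~\ref{sec:tp}, we bring every non-polynomial totally positive integer series into this form. The matrix computation of \cite[Section~6.2]{FPZ24} is replaced by an expansion in powers of $1/(1-x)$, and the denominator is never split into irreducible factors.

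Several ideas come from earlier work. Upho posets were first built from left-cancellative monoids in \cite{GGSS22}. From \cite{FPZ24} we take the use of log-concavity, the case distinction on the second largest reciprocal root of the denominator together with Lemma~\ref{lem:two}, and the use of integrality to turn a bound $>-1$ into $\ge0$. Our rule of overwriting letters is modeled on their head-changing relations, and the case $m=0$ of Theorem~\ref{thm:monoid} is an instance of their convolution. Greedy numeration is classical \cite{Fra85}; for prefix-closed numeration languages, see \cite{CCS22}. We prove here everything we use about posets, monoids, and languages, and quote only classical facts about power series and symmetric functions.

Section~\ref{sec:prelim} collects the definitions and these facts. Sections~\ref{sec:greedy} to~\ref{sec:tp} contain the proof. Section~\ref{sec:further}, which the proof does not need, discusses weaker hypotheses than total positivity.

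\section{Preliminaries}\label{sec:prelim}

\subsection{Upho Posets}

Every poset $P$ in this paper has a minimum $\hat0$ and a rank function $\rho\colon P\to\N$, which vanishes at $\hat0$ and increases by $1$ along each cover relation. The sets $P_n\coloneqq\rho^{-1}(n)$ are finite, and $F_P\coloneqq\sum_n|P_n|x^n$ is the \emph{rank-generating function}. We say that $P$ is \emph{upho} if $V_s\coloneqq\{p\in P\mid p\ge s\}$ is isomorphic to $P$ for every $s\in P$.

\begin{definition}[\cite{FPZ24}]
An upho poset $P$ is \emph{regular} if its cover relations can be colored by its atoms so that $\hat0\lessdot a$ has color $a$ for each atom $a$, and each $V_s$ has a color-preserving isomorphism to $P$. In this case $F_P$ is a \emph{regular upho function}.
\end{definition}

The \emph{Ehrenborg quasi-symmetric function} \cite{Ehr96} of $P$ is
\[
E_P\coloneqq\sum\ \prod_{i\ge1}x_i^{\rho(p_i)-\rho(p_{i-1})},
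\]
summed over the eventually constant sequences $\hat0=p_0\le p_1\le\cdots$. An upho poset is \emph{Schur-positive} if $E_P$ is a nonnegative combination of Schur functions. The next lemma is known \cite[Section~2]{GGSS22}.

\begin{lemma}\label{lem:schur}
An upho poset $P$ is Schur-positive if and only if $F_P$ is totally positive.
\end{lemma}

\begin{proof}
Each element has exactly $|P_n|$ elements $n$ ranks above it, so $E_P=\prod_iF_P(x_i)$. We now use standard facts from \cite[Chapter~7]{Sta99}. Let $\varphi$ be the ring homomorphism that sends the $n$-th complete homogeneous symmetric function to $|P_n|$ for all $n$. The Cauchy identity gives $E_P=\sum_\mu\varphi(s_\mu)s_\mu$. By the Jacobi--Trudi identity, each $\varphi(s_\mu)$ is a minor of the Toeplitz matrix of $F_P$, and each nonzero minor has the form $\varphi(s_{\mu/\nu})$. The lemma follows because skew Schur functions are Schur-positive.
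\end{proof}

\subsection{Monoids and Languages}

By a \emph{graded monoid} we mean a monoid $M=\bigsqcup_{n\ge0}M_n$ such that $M_0$ consists of the identity, $M_iM_j\subseteq M_{i+j}$, and $M_1$ is a finite generating set. It is \emph{left-cancellative} if $uv=uw$ implies $v=w$.

\begin{lemma}[cf.\ {\cite[Lemma~5.1]{GGSS22}, \cite[Section~3.2]{FPZ24}}]\label{lem:poset}
If $M$ is a left-cancellative graded monoid, then $\sum_n|M_n|x^n$ is a regular upho function.
\end{lemma}

\begin{proof}
Put $u\le v$ when $v\in uM$. By the grading, this is a partial order whose cover relations are $u\lessdot ua$ for $a\in M_1$, and whose set of elements of rank $n$ is $M_n$. By cancellation, a cover relation determines the atom $a$, which we take as its color. Also by cancellation, $v\mapsto sv$ is a bijection from $M$ to $V_s$, and $sv=suw$ holds if and only if $v=uw$. So this bijection is a color-preserving isomorphism.
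\end{proof}

A \emph{language} is a set $L$ of words over a finite alphabet; we always assume $e\in L$. We put $F_L\coloneqq\sum_{w\in L}x^{|w|}$, where $|w|$ is the length of $w$. A language is \emph{suffix-closed} if it contains all suffixes of its words, and \emph{factorial} if it contains all their prefixes as well. Juxtaposition of sets of words denotes concatenation, and $y^*\coloneqq\{e,y,yy,\dots\}$ for a letter $y$. If $L$ and $L'$ are factorial languages over disjoint alphabets, then $LL'$ is factorial and $F_{LL'}=F_LF_{L'}$.

\subsection{Power Series}

A series $\sum_ng_nx^n\in1+x\R_{\ge0}[[x]]$ is \emph{log-concave} if, for all $n\ge1$, we have $g_n^2\ge g_{n-1}g_{n+1}$, and $g_n=0$ implies $g_{n+1}=0$. For $\lambda>0$, both $1+\lambda x$ and $1/(1-\lambda x)$ are log-concave.

\begin{lemma}[{\cite[Proposition~2]{Sta89}}]\label{lem:product}
A product of two log-concave series is log-concave.
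\end{lemma}

The reference treats polynomials, and the case of series follows by truncation. We also use the classical description of totally positive integer series. It is the starting point of \cite{FPZ24} as well, and the conjecture in \cite{GGSS22} is phrased directly in terms of the quotients below.

\begin{theorem}[\cite{AESW51,Sal45}; see \cite{Dav00}]\label{thm:classical}
A series $f\in1+x\Z[[x]]$ is totally positive if and only if $f=g/h$ for some $g,h\in1+x\Z[x]$ such that $g$ has only negative real roots and $h$ has only positive real roots.
\end{theorem}

\section{Log-Concave Series and Factorial Languages}\label{sec:greedy}

In this section, we prove Theorem~\ref{thm:greedy} by using the coefficients of $g=\sum_ng_nx^n$ as the place values of a numeration system.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $G$ be the set of words $a_{n-1}\cdots a_1a_0$, with $n\ge0$ and letters $a_i\in\Z_{\ge0}$, such that
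\begin{equation}\label{eq:greedy}
a_0g_0+a_1g_1+\dots+a_{k-1}g_{k-1}<g_k\qquad\text{for }1\le k\le n.
\end{equation}
Call $\sum_{i<n}a_ig_i$ the \emph{value} of the word.

If $g_n=0$, then $G$ has no word of length $n$. If $g_n>0$, then the value is a bijection from the words of length $n$ in $G$ to $\{0,\dots,g_n-1\}$. This is clear for $n=0$. For $n\ge1$ it follows by induction, since each integer in this range is uniquely $a_{n-1}g_{n-1}+r$ with $a_{n-1}\ge0$ and $0\le r<g_{n-1}$. Hence $F_G=g$.

Now take a word of length $n\ge1$ in $G$, so that $g_0,\dots,g_n>0$. Deleting its first letter clearly preserves \eqref{eq:greedy}. For $1\le i\le k\le n-1$, log-concavity gives $g_{i-1}/g_i\le g_k/g_{k+1}$, and therefore
\[
\sum_{i=1}^ka_ig_{i-1}\le\frac{g_k}{g_{k+1}}\sum_{i=1}^ka_ig_i<g_k.
\]
So deleting the last letter preserves \eqref{eq:greedy} too, and $G$ is factorial. In particular, every letter that occurs is less than $g_1$, so the alphabet is finite.
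\end{proof}

\section{Monoids from Factorial Languages}\label{sec:monoid}

In this section, we prove Theorem~\ref{thm:monoid}. Enlarge the alphabet of $S$ by new letters $t_0,\dots,t_m$, called \emph{markers}, and put
\[
K\coloneqq S\cup T_0t_0\cup\dots\cup T_mt_m.
\]
The language $K$ is factorial, because a word of $T_rt_r$ has its proper prefixes in $S$ and its nonempty suffixes in $T_rt_r$.

\begin{definition}
Let $w$ be a word over the enlarged alphabet. The \emph{segment} of a position $i$ in $w$ is the word read from position $i$ up to and including the first marker at or after $i$, or up to the end of $w$ if there is no such marker. The position is \emph{bad} if its segment is not in $K$. Let $\overline w$ be the word obtained from $w$ by writing $t_0$ in every bad position.
\end{definition}

A marker is its own segment, so its position is never bad.

\begin{lemma}\label{lem:bar}
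For all words $u,v,w$, the word $\overline v$ has no bad position, and $\overline{u\,\overline v\,w}=\overline{uvw}$.
\end{lemma}

\begin{proof}
Suppose that we write $t_0$ in a single bad position $i$ of some word. Then $i$ stops being bad, and we claim that no other position $j$ changes its status. The segment of $j$ changes only if it contains position $i$. In that case, the old segment of $j$ has the old segment of $i$ as a suffix, so it is not in $K$. The new segment of $j$ has length at least $2$ and ends in $t_0$, so it is not in $K$ either, because $T_0=\{e\}$. This proves the claim.

Thus the bad positions of a word may be overwritten one at a time. No step changes the image of the word under the bar map, and at the end no bad position is left.

Finally, a bad position of $v$ is also bad in $uvw$, because its segment in $v$ is a prefix of its segment in $uvw$. So $u\,\overline v\,w$ arises from $uvw$ by such steps.
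\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Let $M$ be the set of words with no bad position, and define
\[
u*v\coloneqq\overline{uv}\qquad\text{for }u,v\in M.
\]
By Lemma~\ref{lem:bar}, this product lies in $M$, and both $(u*v)*w$ and $u*(v*w)$ equal $\overline{uvw}$. So $M$ is a monoid with identity $e$, in which lengths add. Each letter of a word $w\in M$ is a prefix of a segment, so it lies in $K$ and hence in $M$. The product of these letters is $\overline w=w$. Thus $M$ is a graded monoid.

The positions of $v$ have the same segments in $uv$ as in $v$, so none of them is overwritten. Hence $v$ is recovered from $u*v$ by deleting the first $|u|$ letters, and $M$ is left-cancellative.

To count $M$, cut a word after each marker. This gives some blocks that end in a marker, followed by one possibly empty block with no marker. The segments are the nonempty suffixes of the blocks, so the word lies in $M$ if and only if every block lies in $K$. Therefore
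\[
F_M=\sum_{k\ge0}\bigl(xF_{T_0}+\dots+xF_{T_m}\bigr)^kF_S=\frac{F_S}{1-x(F_{T_0}+\dots+F_{T_m})},
\]
and Lemma~\ref{lem:poset} finishes the proof.
\end{proof}

\begin{example}
Let $m=1$ and $S=T_1=y^*$. A position is bad when it belongs to a run of letters $y$ directly followed by $t_0$. For instance, $(yt_1y)*(t_0y)=yt_1t_0t_0y$. Here $F_M=1/(1-3x+x^2)$, which belongs to the exceptional class of \cite{FPZ24}.
\end{example}

\section{Totally Positive Series}\label{sec:tp}

In this section, we prove Theorems~\ref{thm:schur} and~\ref{thm:main} by reducing them to the following statement.

\begin{prop}\label{prop:quotient}
Let $g\in1+x\Z_{\ge0}[[x]]$ be log-concave. Suppose that $h=\prod_{i=0}^d(1-\lambda_ix)$ has integer coefficients, where $d\ge0$, $\lambda_0>0$, and $\lambda_1,\dots,\lambda_d\in(0,1]$. Then $g/h$ is a regular upho function.
\end{prop}

\subsection{Expanding the Denominator}

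Put $z\coloneqq1/(1-x)$. The next lemma plays the role of \cite[Miracle~6.5]{FPZ24}.

\begin{lemma}\label{lem:expand}
For $h$ as in Proposition~\ref{prop:quotient}, there are integers $b_0\ge1$ and $b_1,\dots,b_d\ge0$ such that
\begin{equation}\label{eq:expand}
hz^d=1-x(b_0+b_1z+\dots+b_dz^d).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:quotient} assuming Lemma~\ref{lem:expand}]
By Theorem~\ref{thm:greedy}, there is a factorial language $G$ with $F_G=g$. Take new letters $y_1,\dots,y_d$, and put
\[
Y_0\coloneqq\{e\},\qquad Y_j\coloneqq y_1^*\cdots y_j^*\quad(1\le j\le d),\qquad S\coloneqq GY_d.
\]
These languages are factorial, with $Y_j\subseteq S$, $F_{Y_j}=z^j$, and $F_S=gz^d$. Let the list $T_0,\dots,T_m$ consist of $b_j$ copies of $Y_j$ for each $j$. Since $b_0\ge1$, we may take $T_0=\{e\}$. Theorem~\ref{thm:monoid} now yields the regular upho function
\[
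\frac{gz^d}{1-x\sum_jb_jz^j}=\frac gh.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Since $(1-\lambda_ix)z=\lambda_i+(1-\lambda_i)z$, multiplying over $1\le i\le d$ gives
\[
hz^d=(1-\lambda_0x)\sum_{j=0}^d\pi_jz^j,\qquad\text{where }\pi_j\ge0,\quad\pi_0>0,\quad\sum_j\pi_j=1.
\]
The identity $z^j=1+x(z+\dots+z^j)$ shows that $\sum_j\pi_jz^j=1+x\sum_{j\ge1}(\pi_j+\dots+\pi_d)z^j$. So \eqref{eq:expand} holds with
\[
b_0=\lambda_0\pi_0>0,\qquad b_j=\lambda_0\pi_j-(\pi_j+\dots+\pi_d)\ge\pi_0-1>-1\quad(1\le j\le d).
\]
It remains to show that these numbers are integers. By \eqref{eq:expand},
\[
\sum_{j=0}^db_j(1-x)^{d-j}=\frac{(1-x)^d-h}{x}\in\Z[x],
\]
and substituting $1-x$ for $x$ gives $b_j\in\Z$ for all $j$.
\end{proof}

\subsection{Proofs of the Main Theorems}

When two reciprocal roots of the denominator exceed $1$, we use an observation from \cite[Lemma~6.4]{FPZ24}.

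\begin{lemma}\label{lem:two}
If $\alpha,\beta\ge1$, then $\dfrac{1-x}{(1-\alpha x)(1-\beta x)}=\sum_{n\ge0}u_nx^n$ is log-concave.
\end{lemma}

\begin{proof}
Each $u_n$ is positive, since $\frac{1-x}{1-\alpha x}=1+\frac{(\alpha-1)x}{1-\alpha x}$. We have $u_0=1$, $u_1=\alpha+\beta-1$, and $u_{n+1}=(\alpha+\beta)u_n-\alpha\beta u_{n-1}$ for $n\ge1$. Hence $D_n\coloneqq u_n^2-u_{n-1}u_{n+1}$ satisfies $D_1=(\alpha-1)(\beta-1)\ge0$ and $D_{n+1}=\alpha\beta D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The one-point poset realizes $f=1$, so assume that $f$ is not a polynomial. Write $f=g/h$ as in Theorem~\ref{thm:classical}. Then $h=\prod_{i=0}^d(1-\lambda_ix)$ with $d\ge0$ and $\lambda_0\ge\dots\ge\lambda_d>0$, and $g$ is log-concave by Lemma~\ref{lem:product}.

If $d=0$ or $\lambda_1\le1$, then Proposition~\ref{prop:quotient} applies to $g/h$. Otherwise, the integer series
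\[
(1-x)f=g\cdot\frac{1-x}{(1-\lambda_0x)(1-\lambda_1x)}\cdot\prod_{i=2}^d\frac1{1-\lambda_ix}
\]
is log-concave by Lemmas~\ref{lem:two} and~\ref{lem:product}. So Proposition~\ref{prop:quotient} applies with numerator $(1-x)f$ and denominator $1-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
If $P$ is a Schur-positive upho poset, then $F_P$ is totally positive by Lemma~\ref{lem:schur}. It is not a polynomial of positive degree, because a finite upho poset is a point. Conversely, a series in $1+x\Z_{\ge0}[[x]]$ with these two properties equals $F_P$ for some upho poset $P$ by Theorem~\ref{thm:main}, and $P$ is Schur-positive by Lemma~\ref{lem:schur}.
\end{proof}

\section{Further Directions}\label{sec:further}

One may ask whether log-concavity can replace total positivity in Theorem~\ref{thm:main}. As a counterexample, \cite[Section~4.4]{FPZ24} reports a computer calculation according to which no upho function begins with $1,4,11,30$. These coefficients do occur, however.

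\begin{example}
In Theorem~\ref{thm:monoid}, take $m=1$, $S=\{e,a\}\,y^*$, and $T_1=S\setminus\{a\}$. Then $F_S=\frac{1+x}{1-x}$ and $F_{T_1}=\frac{1+x^2}{1-x}$, so
\[
\frac{1+x}{1-3x+x^2-x^3}=1+4x+11x^2+30x^3+\cdots
\]
is a regular upho function.
\end{example}

Their conclusion is nevertheless correct, as the log-concave series $1+3x+5x^2+8x^3/(1-x)$ shows.

\begin{prop}
If $P$ is upho with $|P_1|=3$ and $|P_2|=5$, then $|P_3|\le7$.
\end{prop}

\begin{proof}
Let $A_i\subseteq P_2$ and $B_i\subseteq P_3$ consist of the elements above the $i$-th atom, so that $|A_i|=3$ and $|B_i|=5$. Suppose first that $A_i\cup A_j=P_2$ for some $i,j$. Then $B_i\cup B_j=P_3$. Moreover, $A_i$ and $A_j$ share an element, whose three upper covers lie in $B_i\cap B_j$. Hence $|P_3|\le7$.

Otherwise, each $A_i$ has an element that lies in neither of the other two. The two remaining elements $p,p'$ of $P_2$ must then lie in all three sets, so any two atoms have four upper covers in total. The same holds in the filter of an atom, so $p$ and $p'$ have four upper covers in total. These lie in every $B_i$, and hence $|P_3|\le4+3=7$.
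\end{proof}

Log-concavity says that the Toeplitz minors of order at most $2$ are nonnegative. We do not know what happens at the next order.

\begin{question}
Let $f\in1+x\Z_{\ge0}[[x]]$ be a non-polynomial series whose Toeplitz minors of order at most $3$ are nonnegative. Must $f$ be an upho function?
\end{question}

\end{document}
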